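\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry,hyperref}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ghyp}{g_{\mathrm{hyp}}}
\newcommand{\geuc}{g_{\mathrm{Eucl}}}
\newcommand{\Eren}{\mathrm{E}_{\mathrm{ren}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathscr{P}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Harmonic maps into spheres without strong convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a hyperbolic surface of finite area. Song proved that strong convergence of unitary representations $\rho_j:\pi_1(S)\to U(N_j)$ forces the shape of their harmonic representatives to converge to $\frac18\ghyp$. We replace his hypothesis by a necessary and sufficient one: the lower bound in the definition of strong convergence holds, and the bottom of the twisted Laplace spectrum tends to $\frac14$. The proof rests on a rigidity theorem for equivariant harmonic maps of constant energy density, valid for arbitrary unitary representations. We obtain the following applications.
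\begin{itemize}
\item For a random representation of a free group in $U(N)$, all equivariant harmonic maps of Morse index $o(N)$ are almost hyperbolic.
\item The metric $c\,\ghyp$, $c>0$, is a limit shape of harmonic representatives exactly when $c\le\frac18$. The limit $\frac18\ghyp$ does not imply strong convergence, even for irreducible representations whose traces converge.
\item Selberg's eigenvalue conjecture is equivalent to the convergence of the shapes attached to one explicit sequence of representations.
\end{itemize}
\end{abstract}
\maketitle

\section*{Introduction}

Equivariant harmonic maps into spheres are not unique in general. A.~Song discovered in \cite{Song} that they nevertheless have a predictable geometry in high dimension: along a strongly convergent sequence of representations, the metrics induced by energy minimizers tend to a fixed multiple of the hyperbolic metric. Strong convergence is a demanding hypothesis, as it prescribes the limiting norm of every element of the group algebra. Song suspected that it is also necessary, under mild assumptions.

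How much of strong convergence do harmonic maps detect? We give an exact answer. They detect all of its lower bounds, while its upper bounds can be replaced by a single spectral gap.

\subsection{Energy, index and the bottom of the spectrum}

Let $S=\Gamma\backslash\D$ be a closed or punctured Riemann surface with $\chi(S)<0$ and with complete hyperbolic metric $\ghyp$ of finite area. Here $\D$ is the Poincar\'e disk and $\Gamma$ is a lattice in $G=\mathrm{PSU}(1,1)$. A \emph{section} of a unitary representation $(\rho,H)$ of $\Gamma$ is a smooth equivariant map $u:\D\to H$. It is a \emph{unit section} if $|u|=1$. Supports of sections are taken in $S$. The energy and the bottom of the spectrum are
\[
\E(u)=\frac12\int_S|du|^2,\qquad
\mu_0(\rho)=\inf\Big\{\frac{\int_S|du|^2}{\int_S|u|^2};\ u\ne0\text{ a section with compact support}\Big\}.
\]

Now let $H=\C^N$. Identify the cusp of unit area at each puncture $p$ conformally with the punctured unit disk, and let $S_r$ be the complement in $S$ of the disks of radius $r$. Let $\ell_\rho(p)$ be the least spherical distance by which the monodromy around $p$ moves a unit vector. Following \cite{Song}, the renormalized energy $\Eren(S,\rho)$ is the infimum, over unit sections $u$, of
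\[
\Eren(u)=\liminf_{r\to0}\Big[\E(u|_{S_r})-\sum_p\frac{\ell_\rho(p)^2}{4\pi}\log\frac1r\Big].
\]
Minimizers are called \emph{harmonic representatives}. They solve the harmonic map equation $\Delta\psi=|d\psi|^2\psi$, where $\Delta\geq 0$ is the hyperbolic Laplacian. For any unit section $\psi$ solving this equation, $\ind(\psi)$ denotes the index of the real quadratic form
\[
Q_\psi(v)=\int_S|dv|^2-|d\psi|^2|v|^2
\]
on compactly supported sections with $\re\langle v,\psi\rangle=0$.

Let $\lambda_\Gamma$ be the regular representation. A sequence $\rho_j:\Gamma\to U(N_j)$ \emph{strongly converges} if $\|\rho_j(q)\|\to\|\lambda_\Gamma(q)\|$ for all $q\in\C[\Gamma]$. We say that its \emph{traces converge} if $N_j^{-1}\tr\rho_j(\gamma)\to0$ for all $\gamma\ne1$. This is a weaker property. The main theorem of \cite{Song} states that, under strong convergence, harmonic representatives $\psi_j$ satisfy
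\begin{equation}\label{song}
\Eren(S,\rho_j)\to\frac\pi4|\chi(S)|\quad\text{and}\quad\psi_j^*\geuc\to\frac18\ghyp .
\end{equation}
Convergence of metrics and of kernels always means smooth convergence on compact sets.

\subsection{Applications} We begin with three consequences of our results.

\textbf{Concentration beyond minimizers:}
If $S$ has a puncture, then $\Gamma$ is free, and a random representation is obtained by sending free generators to independent Haar unitaries. Song's concentration theorem for the shape of minimizers extends to critical points of very large index.

\begin{thm}\label{app1}
Suppose that $S$ has a puncture. For $\epsilon>0$ and $K\subset S$ compact, there is $\delta>0$ such that the following holds for a random $\rho:\Gamma\to U(N)$, with probability tending to $1$ as $N\to\infty$. Every $\rho$-equivariant harmonic map $\psi:\D\to\mathbb S^{2N-1}$ with $\ind(\psi)\le\delta N$ satisfies
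\[
\|\psi^*\geuc-\tfrac18\ghyp\|_{C^2(K)}<\epsilon .
\]
\end{thm}

\textbf{Hyperbolic limit shapes and the converse to Song's theorem:}
The next result holds for every $S$, closed or not.

\begin{thm}\label{app2}
\begin{enumerate}
\item Let $c>0$. There is a sequence of finite dimensional unitary representations whose harmonic representatives satisfy $\psi_j^*\geuc\to c\,\ghyp$ if and only if $c\le\frac18$.
\item There is a sequence of irreducible finite dimensional unitary representations which satisfies \eqref{song}, whose traces converge, and which does not strongly converge.
\end{enumerate}
\end{thm}

The mild assumptions in Song's suggested converse are not specified in \cite{Song}. Part (2) shows that irreducibility and convergence of traces are not enough.

\textbf{Selberg's conjecture:}
Let $\Gamma(n)\subset\mathrm{PSL}_2(\Z)$ be the principal congruence subgroup of level $n$. Selberg conjectured that the corresponding hyperbolic surfaces have no Laplace eigenvalue in $(0,\frac14)$.

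\begin{thm}\label{app3}
Let $S$ be the thrice-punctured sphere, so that $\Gamma=\Gamma(2)$. For $n\ge2$, let $\rho_n$ be the representation on functions of mean zero on $\Gamma(2)/\Gamma(2n)$, and let $\psi_n$ be a harmonic representative. Selberg's conjecture holds if and only if $\psi_n^*\geuc\to\frac18\ghyp$.
\end{thm}

\subsection{Main result: a necessary and sufficient condition}

For $\mu>0$, let $\pi_\mu$ be the irreducible unitary representation of $G$ with a rotation invariant unit vector $e_0$ and Casimir eigenvalue $\mu$. We use the same symbol for its restriction to $\Gamma$. The orbit map $\PP_\mu(g0)=\pi_\mu(g)e_0$ is a unit section with
\[
\Delta\PP_\mu=\mu\PP_\mu,\qquad\PP_\mu^*\geuc=\frac\mu2\ghyp,\qquad\E(\PP_\mu)=\pi\mu|\chi(S)|.
\]
Its kernel $\phi_\mu(x,y)=\langle\PP_\mu(x),\PP_\mu(y)\rangle$ is the spherical function of eigenvalue $\mu$. Consider three conditions on a sequence $\rho_j:\Gamma\to U(N_j)$, concerning norms, the gap and the energy:
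\begin{itemize}
\item[(N)] $\liminf_j\|\rho_j(q)\|\ge\|\pi_\mu(q)\|$ for all $q\in\C[\Gamma]$;
\item[(G)] $\mu_0(\rho_j)\to\mu$;
\item[(E)] $\Eren(S,\rho_j)\to\pi\mu|\chi(S)|$, and $\ell_{\rho_j}(p)\to0$ at each puncture.
\end{itemize}

\begin{thm}[Main theorem]\label{main}
Let $\mu>0$. Let $\rho_j:\Gamma\to U(N_j)$ be any unitary representations, with harmonic representatives $\psi_j$. The following are equivalent:
\begin{itemize}
\item[(a)] at least two of the conditions {\rm(N), (G), (E)} hold;
\item[(b)] all three hold;
\item[(c)] $|d\psi_j|^2\to\mu$ in the sense of distributions;
\item[(d)] $\psi_j^*\geuc\to\frac\mu2\ghyp$;
\item[(e)] $\langle\psi_j(x),\psi_j(y)\rangle\to\phi_\mu(x,y)$.
\end{itemize}
They can hold only if $\mu\le\frac14$.
\end{thm}

Take $\mu=\frac14$. Then $\|\pi_{1/4}(q)\|=\|\lambda_\Gamma(q)\|$, so (N) is the lower half of strong convergence. Thus \eqref{song} implies this half, with no further assumption. Condition (N) holds whenever the traces converge, and for such sequences \eqref{song} is equivalent to $\mu_0(\rho_j)\to\frac14$.

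At $\mu=\frac14$ we can also drop the minimizing property.

\begin{thm}\label{index}
Suppose that {\rm(N)} and {\rm(G)} hold with $\mu=\frac14$. Let $\psi_j:\D\to\mathbb S^{2N_j-1}$ be $\rho_j$-equivariant harmonic maps. Assume either that $\ind(\psi_j)$ is bounded, or that the traces converge and $\ind(\psi_j)=o(N_j)$. Then {\rm(d)} and {\rm(e)} hold.
\end{thm}

No energy bound and no condition at the punctures is imposed on these maps. Both theorems depend on the following rigidity statement.

\begin{thm}\label{rigid}
Let $\rho$ be any unitary representation of $\Gamma$ and let $\mu>0$. Every unit section $\psi$ with $\Delta\psi=\mu\psi$ satisfies $\langle\psi(x),\psi(y)\rangle=\phi_\mu(x,y)$. Equivalently, $\psi$ is the image of $\PP_\mu$ under an equivariant linear isometry.
\end{thm}

\subsection{Related work and comments}

The closest work after \cite{Song} is that of R.~Caniato, X.~Li and A.~Song \cite{CLS}. They identified the extrinsic limit of harmonic representatives under strong convergence. Their results give Theorem \ref{rigid} when $\mu=\frac14$ and $\rho$ is weakly equivalent to $\lambda_\Gamma$. They also classified totally isotropic minimal surfaces of constant negative curvature in Hilbert spheres, and showed by an example that isotropy is needed in that classification. Theorem \ref{rigid} says that equivariance under a lattice can replace both isotropy and conformality.

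From \cite{CLS} we borrow the idea of enlarging a representation so that functions on $\partial\D$ act on it, and of then integrating by parts against Busemann vector fields. Our compactness and extension arguments follow \cite{Song}. Subsection \ref{gram} starts from R.~Bryant's calculus of raising and lowering operators \cite{Bry}, and uses I.~Vekua's holomorphic extension of eigenfunctions \cite{Vek}. The passage from a growth bound to weak containment is the spectral radius argument of \cite{CHH}. Summing the second variation over projections of linear fields is a classical device for maps into spheres \cite{SU}; see \cite{KS} for its role in high dimension.

Optimal spectral gaps were derived from strong convergence in \cite{HM} for covers, and in \cite{Zar,Hide} for flat bundles. As M.~Magee observed, a gap gives the sharp lower bound for the energy \cite[Remark 4.5]{Song}. The difficulty addressed here is to recover the shape. In another direction, Yau's problem on negatively curved minimal surfaces in spheres, discussed in \cite{Song}, has been treated in \cite{ALRT,Can}.

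Our proofs use compactness and give no rate of convergence. We do not know whether the bound $o(N_j)$ in Theorem \ref{index} is optimal.

\subsection{Outline of proof for the main theorem}\

\emph{Step 1 (The derivatives of an eigenmap):} If $|\psi|=1$ and $\Delta\psi=\mu\psi$, each diagonal of the Gram matrix of the derivatives of $\psi$ is a polynomial, up to explicit weights. Lagrange interpolation then shows that this matrix is bounded up to logarithms. This is the main new estimate, and it does not use equivariance.

\emph{Step 2 (Rigidity):} If $\psi$ is equivariant, Step 1 forces the representation spanned by $\psi$ to be weakly contained in $\pi_\mu$. A commutator identity and the spectral theory of $\pi_\mu$ then identify $\psi$ with $\PP_\mu$.

\emph{Step 3 (Sufficiency):} Condition (N) provides test maps, and (G) shows that they are asymptotically optimal. The limit of $\psi_j$ is therefore an eigenmap, and Step 2 applies.

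\emph{Step 4 (Necessity):} If the shapes converge, Step 2 puts a copy of $\pi_\mu$ in the limit representation. This gives (N). The second variation orthogonal to that copy gives (G).

\subsection{Organization of the paper}\

\noindent-- \textbf{Section \ref{s1}:} Harmonic representatives; the representations $\pi_\mu$.\\
-- \textbf{Section \ref{s2}:} Proof of the rigidity theorem.\\
-- \textbf{Section \ref{s3}:} Limits of representations; bounds on the spectrum and the energy.\\
-- \textbf{Section \ref{s4}:} Proofs of Theorems \ref{main} and \ref{index}.\\
-- \textbf{Section \ref{s5}:} Applications; finite dimensional approximation of the complementary series.\\
-- \textbf{Section \ref{s6}:} Appendix: the facts (A1)--(A6) quoted from representation theory.

\section{Harmonic representatives and spherical representations}\label{s1}

\subsection{Harmonic representatives}

We quote Theorems 1.7 and 1.8, Lemma 1.5 and Corollary 3.3 of \cite{Song}.

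\begin{thm}\label{basic}
Let $\rho:\Gamma\to U(N)$.
\begin{enumerate}
\item Harmonic representatives exist, and $\Eren(S,\rho)\le C_S$, where $C_S$ depends only on $S$.
\item Unit sections satisfy $\E(u|_{S_r})\le\Eren(u)+\sum_p\frac{\ell_\rho(p)^2}{4\pi}\log\frac1r$ for $0<r\le1$.
\item There are $\epsilon_0,C_m>0$, independent of $N$, such that harmonic maps from the flat unit disk to $\mathbb S^{2N-1}$ with energy at most $\epsilon_0$ have $C^m$ norm at most $C_m$ on the disk of radius $\frac12$.
\end{enumerate}
\end{thm}

\begin{lem}\label{compact}
On each compact subset of $\D$, harmonic representatives are bounded in every $C^m$, independently of $\rho$ and $N$.
\end{lem}
\begin{proof}
By (1) and (2), their energy on compact sets is uniformly bounded. So in a conformal disk around any point, there is a circle of radius between $\delta$ and $\sqrt\delta$ on which $\int|\partial_\theta\psi|^2d\theta\le C/\log\frac1\delta$. For small $\delta$, its image has small diameter. The radial projection to the sphere of the harmonic extension then has energy at most $C'/\log\frac1\delta$. By minimality, $\psi$ obeys the same bound on the disk of radius $\delta$. Apply (3).
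\end{proof}

\subsection{Spherical representations}

We have $\Delta=-(1-|z|^2)^2\partial_z\partial_{\bar z}$ on $\D$. Put $m_a(z)=\frac{z+a}{1+\bar az}$, and define left invariant complex vector fields on $G$ by
\[
RF(g)=\partial_aF(gm_a)|_{a=0},\qquad LF(g)=\partial_{\bar a}F(gm_a)|_{a=0}.
\]
The representation $\pi_\mu$ can be realized on $\ell^2(\Z)$, with rotations acting on $e_n$ by $e^{in\theta}$ and
\[
Re_n=b_ne_{n+1},\qquad Le_{n+1}=-b_ne_n,\qquad b_n=b_{-n-1}=\sqrt{n(n+1)+\mu};
\]
see \cite{Bar}. For $\mu<\frac14$ it belongs to the complementary series. For $\mu=\frac14+t^2$ it is tempered, and it has a second realization on $L^2(\partial\D)$:
\[
\pi_\mu(g)f=P(g0,\cdot)^{\frac12+it}\,f\circ g^{-1},\qquad\PP_\mu(x)=P(x,\cdot)^{\frac12+it},\qquad P(z,\xi)=\frac{1-|z|^2}{|\xi-z|^2}.
\]

A \emph{boundary structure} for a representation $(\rho,H)$ of $\Gamma$ is a unital $*$-representation $\sigma$ of $C(\partial\D)$ on $H$ with $\rho(\gamma)\sigma(f)\rho(\gamma)^{-1}=\sigma(f\circ\gamma^{-1})$. For $\mu\ge\frac14$, multiplication operators give a boundary structure for $\pi_\mu$.

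\begin{lem}\label{pimu}
Let $\mu>0$.
\begin{enumerate}
\item On $\ell^2(\Z)$, the operator $\pi_\mu(g)-\pi_{1/4}(g)$ is Hilbert--Schmidt, and is continuous in $\mu$ for the Hilbert--Schmidt norm.
\item $\|\pi_\mu(q)\|\ge\|\pi_{1/4}(q)\|=\|\lambda_\Gamma(q)\|$ for $q\in\C[\Gamma]$.
\item A representation $\rho\prec\pi_\mu$ of $\Gamma$ is contained in a sum $\rho'\oplus\rho''$, where $\rho'$ is a multiple of $\pi_\mu$, and $\rho''\prec\lambda_\Gamma$ has a boundary structure.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The sequence $b_n(\mu)-b_n(\nu)=(\mu-\nu)/(b_n(\mu)+b_n(\nu))$ is in $\ell^2$, and tends to $0$ there as $\nu\to\mu$. Apply Duhamel's formula to one-parameter subgroups.

(2) The tempered representation $\pi_{1/4}$ extends to the simple algebra $C^*_r(\Gamma)$. So both the norm and the essential norm of $\pi_{1/4}(q)$ equal $\|\lambda_\Gamma(q)\|$. Now use (1).

(3) By (A1) and (A3), $\rho$ is contained in $(\sigma'\oplus\sigma'')\circ\pi_\mu$, where $\sigma'$ is a multiple of the identity representation of $B(\ell^2(\Z))$ and $\sigma''$ vanishes on compact operators. By (1), $\sigma''\circ\pi_\mu=\sigma''\circ\pi_{1/4}$. Compose the boundary structure of $\pi_{1/4}$ with $\sigma''$.
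\end{proof}

\begin{lem}\label{spectrum}
\begin{enumerate}
\item If $0<\mu\le\frac14$, then $\mu_0(\pi_\mu)=\mu$. If $\mu<\frac14$, the $L^2$ sections of $\pi_\mu$ with $\Delta u=\mu u$ are the multiples of $\PP_\mu$.
\item If $\zeta:\Gamma\to U(1)$ is a nontrivial character, then $\mu_0(\pi_\mu\otimes\zeta)\ge\frac14$ for all $\mu<\frac14$ close enough to $\frac14$.
\end{enumerate}
\end{lem}
\begin{proof}
The $L^2$ sections of $\pi_\mu\otimes\zeta$ are the rotation invariant vectors in $\pi_\mu\otimes\mathrm{Ind}_\Gamma^G\zeta$, and $\Delta$ acts as the Casimir operator. The Laplacian twisted by $\zeta$ has discrete spectrum below $\frac14$, and has the eigenvalue $0$ only if $\zeta=1$. Hence $\mathrm{Ind}_\Gamma^G\zeta$ is the sum of a tempered representation, of complementary series $\pi_{\kappa'(1-\kappa')}$ with $0<\kappa_0\le\kappa'<\frac12$, and, if $\zeta=1$, of one trivial representation.

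Write $\mu=\kappa(1-\kappa)$ with $\kappa\le\frac12$. The trivial summand contributes $\PP_\mu$. By (A5), the other summands contribute below $\frac14$ only the eigenvalues $(\kappa+\kappa')(1-\kappa-\kappa')$ with $\kappa+\kappa'<\frac12$. These exceed $\mu$, and there are none if $\kappa\ge\frac12-\kappa_0$.
\end{proof}

\section{Rigidity of equivariant eigenmaps}\label{s2}

We prove Theorem \ref{rigid} in this section. Inner products are linear in the first variable. We will use twice that a solution of $\Delta u=\mu u$ on $\D$ is determined by its \emph{pure derivatives} $\partial_z^nu(0)$ and $\partial_{\bar z}^nu(0)$, $n\ge0$. Indeed, its scalar components are real analytic, and the equation determines the mixed derivatives.

\subsection{The Gram matrix of the derivatives}\label{gram}

Let $\psi:\D\to H$ satisfy $|\psi|=1$ and $\Delta\psi=\mu\psi$. For $g\in G$ and $n\ge0$, set
\[
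\psi_n(g)=\frac{\partial_z^n(\psi\circ g)(0)}{b_0\cdots b_{n-1}},\qquad
\psi_{-n}(g)=(-1)^n\frac{\partial_{\bar z}^n(\psi\circ g)(0)}{b_0\cdots b_{n-1}}.
\]
For $u=\psi\circ g$, the derivatives of $u\circ m_a$ in $a$ and $\bar a$ at $a=0$ are $\partial_zu-\bar z^2\partial_{\bar z}u$ and $\partial_{\bar z}u-z^2\partial_zu$. Combining this with $\partial_z\partial_{\bar z}u=-\mu(1-z\bar z)^{-2}u$, we get
\begin{equation}\label{ladder}
R\psi_n=b_n\psi_{n+1},\qquad L\psi_{n+1}=-b_n\psi_n\qquad(n\in\Z).
\end{equation}
In particular, $\psi_n(g)=\pi_\mu(g)e_n$ when $\psi=\PP_\mu$.

\begin{prop}\label{almost}
For each $\epsilon>0$ there is $C=C(\mu,\epsilon)$ such that every finitely supported sequence $f$ satisfies
\[
\Big|\sum_nf_n\psi_n(1)\Big|^2\le C\sum_n(1+n^2)^\epsilon|f_n|^2 .
\]
\end{prop}
\begin{proof}
It suffices to treat $(\psi,\bar\psi)/\sqrt2$, with values in $H\oplus\bar H$. So we may assume that $H$ has a complex conjugation which fixes $\psi$. Then $\psi_{-n}=(-1)^n\bar\psi_n$. Put $\alpha_n=b_0\cdots b_{n-1}/n!$ and $u_n=\alpha_n\psi_n$ for $n\ge0$. For $n\geq 1$,
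\begin{equation}\label{alpha}
\alpha_n^2=\frac\mu n\prod_{k=1}^{n-1}\Big(1+\frac\mu{k(k+1)}\Big)\asymp\frac1n .
\end{equation}

\textbf{An interpolation formula.}
For $d\ge0$ and $n\in\Z$, consider the function $p_d(n)=\langle R^d\psi_n,\psi_n\rangle$ on $G$. Since $L=\bar R$, \eqref{ladder} gives
\begin{equation}\label{rec}
Rp_d(n)=p_{d+1}(n)-p_{d+1}(n-1),\qquad Lp_1(n)=b_n^2\big(p_0(n+1)-p_0(n)\big).
\end{equation}
We have $p_0(0)=1$, and $p_1(0)=\frac12R|\psi_0|^2=0$ because $\psi$ is real. Using the two identities alternately, we find $p_0(n)=1$ and $p_1(n)=0$ for all $n\ge0$. By conjugation,
\begin{equation}\label{unit}
|\psi_n|=1\qquad(n\in\Z).
\end{equation}
By induction on $d$, the first identity in \eqref{rec} now shows that $p_d(n)$ is a polynomial in $n\in\Z$ of degree at most $d$, whose coefficients are smooth functions on $G$.

For $0\le k\le d$ we have $p_d(-k)=(-1)^kk!(d-k)!\langle u_{d-k},\bar u_k\rangle$. Lagrange interpolation at $0,-1,\dots,-d$ therefore yields, for $n\ge1$,
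\[
p_d(n)=\frac{(n+d)!}{(n-1)!}\sum_{k=0}^d\frac{\langle u_{d-k},\bar u_k\rangle}{n+k}.
\]
On the other hand, $p_d(n)=\frac{m!\,\alpha_m}{n!\,\alpha_n}\langle\psi_m,\psi_n\rangle$ with $m=n+d$. Hence
\begin{equation}\label{lagrange}
\langle\psi_m,\psi_n\rangle=\frac{n\alpha_n}{\alpha_m}\sum_{t=n}^m\frac{\langle u_{m-t},\bar u_{t-n}\rangle}t\qquad(m\ge n\ge1).
\end{equation}

\textbf{A bound for the generating function.}
By \eqref{alpha} and \eqref{unit}, the series $\Phi(z)=\sum_{n\ge0}u_n(1)z^n$ and $\Phi^*(w)=\sum_{n\ge0}\bar u_n(1)w^n$ converge on $\D$. Picard iteration gives a holomorphic solution on $\D\times\D$ of the Volterra equation
\[
\Psi(z,w)=\Phi(z)+\Phi^*(w)-\psi(0)-\mu\int_0^z\!\!\int_0^w\frac{\Psi(z',w')}{(1-z'w')^2}\,dw'\,dz'.
\]
The function $\Psi(z,\bar z)$ solves $\Delta u=\mu u$ and has the same pure derivatives as $\psi$, so it equals $\psi$. A holomorphic function on $\D\times\D$ is determined by its values on $\{w=\bar z\}$. Thus the same construction for $\psi\circ m_a$ produces $\Psi_a(z,w)=\Psi(m_a(z),m_{\bar a}(w))$. The Volterra equation for $\Psi_a$ gives
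\[
\partial_z\Psi_a(0,w)=u_1(m_a)-\mu\sum_{n\ge0}\frac{\bar u_n(m_a)}{n+1}w^{n+1}.
\]
By \eqref{alpha} and \eqref{unit}, this is bounded independently of $a,w\in\D$. At $w=-\bar a$ it equals $(1-|a|^2)\Phi'(a)$. Integrating along radii, we obtain
\begin{equation}\label{bloch}
|\Phi(z)|\le C\log\frac2{1-|z|}.
\end{equation}

\textbf{Dyadic blocks.}
Evaluate everything at $g=1$. Let $f$ be supported in $I=[M,2M]$, with $M\ge1$ an integer. By \eqref{unit} and \eqref{lagrange},
\[
\Big|\sum_nf_n\psi_n\Big|^2=2\re\sum_{t\in I}\frac{\langle x_t,y_t\rangle}t-\|f\|^2,
\]
where
\[
x_t=\sum_{m\ge t}\frac{f_m}{\alpha_m}u_{m-t},\qquad y_t=\sum_{n\le t}n\alpha_nf_n\bar u_{t-n}.
\]
Let $r=1-\frac1{2M}$, so that $\frac14\le r^t\le1$ on $I$. The sequence $r^ty_t$ is the convolution of the scalar sequence $r^nn\alpha_nf_n$ with $(r^k\bar u_k)_{k\ge0}$. Likewise, $r^{-t}x_t$ is the convolution of $r^{-m}f_m/\alpha_m$ with the reflection of $(r^ku_k)_{k\ge0}$. Parseval's identity and \eqref{alpha} give
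\[
\sum_{t\in I}\big(|x_t|^2+|y_t|^2\big)\le CM\sup_{|z|=r}|\Phi(z)|^2\,\|f\|^2 .
\]
With \eqref{bloch}, we conclude that $|\sum f_n\psi_n|\le C\log(4M)\|f\|$. By conjugation, the same holds for $f$ supported in $-I$. Summing over dyadic blocks with the Cauchy--Schwarz inequality proves the proposition.
\end{proof}

\begin{cor}\label{weak}
If $\psi$ is $\rho$-equivariant and its image spans a dense subspace of $H$, then $\rho\prec\pi_\mu$.
\end{cor}
\begin{proof}
Let $\mathcal V\subset\ell^2(\Z)$ be the space with norm $\|f\|_{\mathcal V}^2=\sum(1+n^2)|f_n|^2$. Since $b_n\asymp1+|n|$, it is the space of $C^1$ vectors of $\pi_\mu$. So each $\pi_\mu(g)$ is bounded on $\mathcal V$, and $\PP_\mu$ is smooth as a map into $\mathcal V$. By Proposition \ref{almost} and H\"older's inequality, $Be_n=\psi_n(1)$ defines an operator $B:\mathcal V\to H$ with
\[
|Bf|\le C_\epsilon\|f\|^{1-\epsilon}\|f\|_{\mathcal V}^\epsilon\qquad(0<\epsilon<1).
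\]
The eigenfunctions $B\PP_\mu$ and $\psi$ have the same pure derivatives, so they are equal.

Let $f$ be a finite linear combination of values of $\PP_\mu$, and let $h=q^*q$ with $q\in\C[\Gamma]$. Equivariance gives $\rho(h)^kBf=B\pi_\mu(h)^kf$. Therefore
\[
\limsup_{k\to\infty}|\rho(h)^kBf|^{1/k}\le\|\pi_\mu(h)\|^{1-\epsilon}\|\pi_\mu(h)\|_{\mathcal V\to\mathcal V}^\epsilon .
\]
Letting $\epsilon\to0$, we see that the spectral measure of $\rho(h)$ at $Bf$ is supported in $[0,\|\pi_\mu(h)\|]$. The vectors $Bf$ are dense, so $\|\rho(q)\|\le\|\pi_\mu(q)\|$.
\end{proof}

\subsection{Representations with a boundary structure}

\begin{lem}\label{boundary}
Suppose that $\rho$ has a boundary structure $\sigma$. Let $u$ be a bounded section with $\Delta u=\mu u$. If $\mu<\frac14$, then $u=0$. If $\mu\ge\frac14$, then $\langle u(x),u(y)\rangle$ is a constant multiple of $\phi_\mu(x,y)$.
\end{lem}
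\begin{proof}
For $\xi\in\partial\D$, let $X_\xi=\nabla\log P(\cdot,\xi)$, and let $Y_\xi$ be its rotation by $-\frac\pi2$. In half-plane coordinates with $\xi=\infty$, these fields are $y\partial_y$ and $y\partial_x$. Applying $\sigma$ to their coefficients on $\D$, viewed as functions of $\xi$, we get first order operators $X,Y$ on $H$-valued functions. As $\sigma$ is a continuous homomorphism, identities between differential operators that hold for every $\xi$ also hold for $X,Y$. With $Z=X-\frac12$, this gives
\begin{equation}\label{comm}
\Delta=-Z^2-Y^2+\tfrac14,\qquad[Z,Y]=Y,\qquad[Z,\Delta]=-2Y^2 .
\end{equation}

Since $g_*X_\xi=X_{g\xi}$ and $g_*Y_\xi=Y_{g\xi}$, the operators $X,Y$ preserve the space of sections with bounded covariant derivatives of all orders. This space contains $u$, by interior elliptic estimates. Integration by parts is valid on it because $S$ is complete and has finite area. We have $\operatorname{div}X_\xi=-1$ and $\operatorname{div}Y_\xi=0$, so $Z$ and $Y$ are skew-symmetric for the $L^2$ product over $S$. Hence
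\[
0=\langle[Z,\Delta]u,u\rangle_{L^2}=2\|Yu\|_{L^2}^2 .
\]
So $Yu=0$ and $-Z^2u=(\mu-\frac14)u$. If $\mu<\frac14$, this forces $u=0$.

Let $\mu=\frac14+t^2$. If $t=0$, then $Zu=0$, and we put $u_+=u$ and $u_-=0$. If $t>0$, put $u_\pm=\frac12(u\pm\frac1{it}Zu)$. In both cases $Zu_\pm=\pm itu_\pm$, and $Yu_\pm=0$ by \eqref{comm}. Thus $\sigma(P(x,\cdot)^{-\frac12\mp it})u_\pm(x)$ is annihilated by $X$ and $Y$. It is constant, since $X_\xi,Y_\xi$ form a frame. In other words,
\[
u_\pm(x)=\sigma\big(P(x,\cdot)^{\frac12\pm it}\big)v_\pm
\]
for some vectors $v_\pm$. Let $\nu_\pm$ and $\nu$ be the measures on $\partial\D$ given by $\langle\sigma(\cdot)v_\pm,v_\pm\rangle$ and $\langle\sigma(\cdot)v_+,v_-\rangle$.

The functions $|u_\pm|^2=\int P\,d\nu_\pm$ are bounded and harmonic on $S$, so they are constant. For $t>0$, the function $\langle u_+,u_-\rangle=\int P^{1+2it}d\nu$ is a bounded eigenfunction on $S$ with the nonreal eigenvalue $4t^2-2it$, so it vanishes. Now
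\[
\partial_z^nP^\beta(0,\xi)=\beta(\beta+1)\cdots(\beta+n-1)\bar\xi^{\,n},
\]
and similarly for $\partial_{\bar z}^n$. Comparing Fourier coefficients, we find that $\nu_\pm$ are multiples of the Lebesgue measure and that $\nu=0$. The formula $\phi_\mu(x,y)=\int P(x,\xi)^{\frac12\pm it}P(y,\xi)^{\frac12\mp it}d\xi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Restrict $\rho$ to the closed span of $\psi$. By Corollary \ref{weak} and Lemma \ref{pimu}(3), we can view $\psi=\psi'+\psi''$ as a section of $\rho'\oplus\rho''$. If $\mu\ge\frac14$, this sum has a boundary structure, and Lemma \ref{boundary} applies. If $\mu<\frac14$, that lemma gives $\psi''=0$, and each component of $\psi'$ is a multiple of $\PP_\mu$ by Lemma \ref{spectrum}(1). In both cases the kernel of $\psi$ is a multiple of $\phi_\mu$. The factor is $1$ because $|\psi|=1$.
\end{proof}

\begin{cor}\label{rayleigh}
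If $\mu_0(\rho)\ge\mu>0$, every unit section satisfies $\E(\psi)\ge\pi\mu|\chi(S)|$. Equality holds if and only if $\psi$ has kernel $\phi_\mu$.
\end{cor}
\begin{proof}
The surface is complete and has area $2\pi|\chi(S)|$. So a unit section of finite energy is a $W^{1,2}$ limit of compactly supported sections, and the inequality follows. In the case of equality, $\psi$ minimizes the Rayleigh quotient, so $\Delta\psi=\mu\psi$ and Theorem \ref{rigid} applies. The converse is clear.
\end{proof}

\section{Bounds on the spectrum and on the renormalized energy}\label{s3}

\subsection{Limits and approximations of sections}\label{limits}

Fix $\rho_j:\Gamma\to U(N_j)$ and a nonprincipal ultrafilter $\omega$. ``Most $j$'' means all $j$ in some set belonging to $\omega$. A numerical sequence tends to a given limit if and only if it does so along every $\omega$. Let $(\rho_\omega,H_\omega)$ be the Hilbert ultraproduct of the $\rho_j$. Then $\|\rho_\omega(q)\|=\lim_\omega\|\rho_j(q)\|$.

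Suppose that sections $u_j$ of $\rho_j$ satisfy $\lim_\omega\|u_j\|_{C^m(K)}<\infty$ for all $m$ and all compact $K$. Their \emph{limit} $u(x)=(u_j(x))_j$ is a section of $\rho_\omega$. By Taylor's formula, its derivatives are represented by those of $u_j$. By Arzel\`a--Ascoli, the kernels $\langle u_j(x),u_j(y)\rangle$ converge smoothly along $\omega$ to the kernel of $u$.

Conversely, let $u$ be a section of $\rho_\omega$ and let $K\subset S$ be compact. Choose $\vartheta\in C_c^\infty(\D)$ whose $\Gamma$-translates sum to $1$ over a neighborhood of $K$. There we have $u(x)=\sum_\gamma\rho_\omega(\gamma)(\vartheta u)(\gamma^{-1}x)$. Projecting $\vartheta u$ to a large finite dimensional subspace, we approximate $u$ in $C^1(K)$ by a finite sum of sections
\[
x\mapsto\sum_\gamma f(\gamma^{-1}x)\rho_\omega(\gamma)v,\qquad f\in C_c^\infty(\D),\ v\in H_\omega .
\]
Replacing each $v$ by a representing sequence exhibits this sum as a limit of sections of $\rho_j$ supported in a fixed compact set. If $u$ is supported in $K$, the approximation holds on all of $S$.

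\begin{lem}\label{ultra}
\begin{enumerate}
\item $\mu_0(\rho_\omega)\ge\lim_\omega\mu_0(\rho_j)\ge\min\{\mu_0(\rho_\omega),\frac14\}$.
\item Condition {\rm(N)} holds if and only if $\rho_\omega$ contains $\pi_\mu$ for every $\omega$.
\item If $\mu\le\frac14$, if {\rm(N)} holds, and if $\mu_0(\rho_\omega)\ge\mu$ for every $\omega$, then {\rm(G)} holds.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first inequality follows from the approximation above. For the second, suppose that $\lim_\omega\mu_0(\rho_j)<\nu<\nu+\epsilon<\frac14$. Sections supported in the cusps have Rayleigh quotient at least $\frac14$, by Hardy's inequality in the vertical direction. Choose functions with $\eta_1^2+\eta_2^2=1$ and $|d\eta_1|^2+|d\eta_2|^2\le\epsilon$, where $\eta_1$ has compact support and $\eta_2$ is supported in the cusps. We have
\[
|d(\eta_1u)|^2+|d(\eta_2u)|^2\le|du|^2+\epsilon|u|^2 .
\]
So for most $j$, there is a section $u_j$ supported in $\operatorname{supp}\eta_1$ with $\|u_j\|_{L^2}=1$ and $\|du_j\|_{L^2}^2\le\nu+\epsilon$.

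Convolve $u_j$ with a fixed radial mollifier of small radius $\delta$. This operator is an $L^2$ contraction commuting with $\Delta$, and it moves $u_j$ by $O(\delta)$ in $L^2$. The resulting sections are bounded in every $C^m$. Their limit shows that $\mu_0(\rho_\omega)\le\nu+\epsilon+O(\delta)$, which proves the claim.

(2) Containment clearly implies (N). Conversely, (N) gives $\pi_\mu\prec\rho_\omega$. By (A1) and (A4), $\langle\pi_\mu(\gamma)e_0,e_0\rangle$ is a pointwise limit on $\Gamma$ of coefficients $\langle\rho_\omega(\gamma)v,v\rangle$ with $|v|=1$. A diagonal choice of representing sequences gives a vector of $H_\omega$ with exactly this coefficient. It generates a copy of $\pi_\mu$.

(3) By (2) and Lemma \ref{spectrum}(1), $\mu_0(\rho_\omega)=\mu$. Apply (1).
\end{proof}

\subsection{Extension into the cusps}

\begin{prop}\label{upper}
If $\rho_\omega$ has a unit section $u$ of finite energy, then $\lim_\omega\ell_{\rho_j}(p)=0$ at each puncture, and $\lim_\omega\Eren(S,\rho_j)\le\E(u)$.
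\end{prop}
\begin{proof}
Let $\eta>0$ be small. In each cusp, use the cylindrical coordinates $(\theta,s)$, where $s=\log\frac1r$. By Fubini's theorem, there is $r$ such that $\int_0^{2\pi}|\partial_\theta u|^2d\theta<\eta^2$ on each component of $\partial S_r$. Approximate $u$ on $S_r$ as in Subsection \ref{limits}, and normalize. For most $j$, we get a unit section $u_j$ of $\rho_j$ over $S_r$ with the same boundary bound and with energy at most $\E(u)+\eta$. If $S$ is closed, we are done.

At a puncture $p$, the boundary curve $u_j(\theta)$, $0\le\theta\le2\pi$, has length at most $\sqrt{2\pi}\,\eta$. Hence $\ell_{\rho_j}(p)\le\sqrt{2\pi}\,\eta$. The monodromy has a unit eigenvector $v$ with eigenvalue $e^{i\beta}$, where $|\beta|=\ell_{\rho_j}(p)$. Choose its sign so that $\re\langle u_j(0),v\rangle\ge0$. The curve $w(\theta)=e^{i\beta\theta/2\pi}v$ is equivariant, and $\int_0^{2\pi}|w'|^2=\beta^2/2\pi\le\eta^2$.

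The segments from $u_j(\theta)$ to $w(\theta)$ avoid the ball of radius $\frac12$. Interpolate linearly between the two curves over a cylinder of length $1/\eta$, and project to the sphere. This costs energy at most $C\eta$. On the rest of the cusp use $w(\theta)$. Its energy per unit length is $\beta^2/4\pi$, which the counterterm in $\Eren$ cancels. After smoothing, we obtain $\Eren(S,\rho_j)\le\E(u)+C\eta$.
\end{proof}

\section{From the spectral gap to convergence of harmonic maps, and back}\label{s4}

\subsection{Harmonic representatives}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\omega$ be arbitrary. By Lemma \ref{compact}, the $\psi_j$ have a limit $\psi$. It is a unit section of $\rho_\omega$ with $\Delta\psi=|d\psi|^2\psi$. If $\lim_\omega\ell_{\rho_j}(p)=0$ at each puncture, Theorem \ref{basic}(2) gives
\begin{equation}\label{lsc}
\E(\psi)\le\lim_\omega\Eren(S,\rho_j).
\end{equation}
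If (N) holds, then $\PP_\mu$ is a section of $\rho_\omega$ by Lemma \ref{ultra}(2). Proposition \ref{upper} then gives $\ell_{\rho_j}(p)\to0$ and
\begin{equation}\label{sandwich}
\E(\psi)\le\lim_\omega\Eren(S,\rho_j)\le\pi\mu|\chi(S)|.
\end{equation}

\emph{{\rm(N)} and {\rm(G)} imply {\rm(E)}.} By Lemma \ref{ultra}(1), $\mu_0(\rho_\omega)\ge\mu$. Corollary \ref{rayleigh} forces equality throughout \eqref{sandwich}.

\emph{{\rm(N)} and {\rm(E)} imply $\mu\le\frac14$ and {\rm(G)}.} By Lemma \ref{pimu}(2), (N) also holds with the parameter $\frac14$. Comparing \eqref{sandwich} for that parameter with (E), we get $\mu\le\frac14$. Write $\rho_\omega=\pi_\mu\oplus\tau$. By (E) and Proposition \ref{upper}, $\PP_\mu$ minimizes the energy among unit sections of $\rho_\omega$. For a compactly supported section $w$ of $\tau$,
\[
\E\Big(\frac{\PP_\mu+sw}{\sqrt{1+s^2|w|^2}}\Big)=\E(\PP_\mu)+\frac{s^2}2\int_S\big(|dw|^2-\mu|w|^2\big)+O(s^4).
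\]
So $\mu_0(\tau)\ge\mu$, and $\mu_0(\rho_\omega)\ge\mu$ by Lemma \ref{spectrum}(1). Lemma \ref{ultra}(3) gives (G).

\emph{{\rm(G)} and {\rm(E)} imply {\rm(e)}.} We have $\mu_0(\rho_\omega)\ge\mu$, and $\E(\psi)\le\pi\mu|\chi(S)|$ by \eqref{lsc}. By Corollary \ref{rayleigh}, $\psi$ has kernel $\phi_\mu$.

\emph{{\rm(e)} implies {\rm(N)} and {\rm(E)}.} The closed span of $\psi$ is a copy of $\pi_\mu$, which gives (N). Since $\E(\psi)=\pi\mu|\chi(S)|$, (E) follows from \eqref{sandwich}.

These four implications show that (a), (b) and (e) are equivalent and force $\mu\le\frac14$. Differentiating the kernel on the diagonal shows that (e) implies (d), and (d) implies (c). Finally, (c) gives $\Delta\psi=\mu\psi$, so (e) holds by Theorem \ref{rigid}.
\end{proof}

If $\rho_j$ strongly converges, then $\rho_\omega$ is weakly equivalent to $\pi_{1/4}$. By (A1) and Lemmas \ref{spectrum} and \ref{ultra}, conditions (N) and (G) hold with $\mu=\frac14$. So Theorem \ref{main} contains \eqref{song}.

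\subsection{Harmonic maps of low index}

\begin{lem}\label{stable}
Under the hypotheses of Theorem \ref{index}, for every $\omega$ and every real $f\in C_c^\infty(\D)$,
\[
\lim_\omega\int_\D f^2|d\psi_j|^2\le\int_\D|df|^2 .
\]
\end{lem}
\begin{proof}
Let $F$ be the finite symmetric set of those $\gamma\ne1$ for which $\gamma(\operatorname{supp}f)$ meets $\operatorname{supp}f$. Fix a small $\epsilon>0$. We claim that for most $j$ there is an isometry $V:\C^m\to\C^{N_j}$ with
\begin{equation}\label{wander}
\epsilon m\ge1+\ind(\psi_j),\qquad\|V^*\rho_j(\gamma)V\|\le\epsilon\quad(\gamma\in F).
\end{equation}

If the index is bounded, we can fix $m$. By (N), $\rho_\omega$ contains $\pi_{1/4}$, acting on $L^2(\partial\D)$. Take $m$ points of $\partial\D$ in distinct free $\Gamma$-orbits, and let $v_1,\dots,v_m$ be the normalized indicator functions of short arcs around them. They are orthonormal, and $\langle\pi_{1/4}(\gamma)v_k,v_l\rangle=0$ for $\gamma\in F$. Orthonormalizing representing sequences gives \eqref{wander}.

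In the other case, $N_j\to\infty$ by (N), and we can take $m=o(N_j)$. Choose $v_1,\dots,v_m$ successively, with $v_k$ orthogonal to all $\rho_j(\gamma)v_l$ for $l<k$ and $\gamma\in F\cup\{1\}$. The available subspace has codimension $o(N_j)$. For $\gamma\in F$, the compression of $\rho_j(\gamma)$ to it therefore has normalized trace $o(1)$, and the mean of $|\langle\rho_j(\gamma)v,v\rangle|^2$ over its unit sphere is $o(1)$. So we can require $|\langle\rho_j(\gamma)v_k,v_k\rangle|\le\epsilon$ for all $\gamma\in F$. The matrices $V^*\rho_j(\gamma)V$ are then diagonal, and \eqref{wander} follows.

We now drop the index $j$. Constants depend only on $f$ and $S$. Define functions on $S$ by $a(x)=\sum_\gamma f(\gamma^{-1}x)^2$ and $b(x)=\sum_\gamma|df|^2(\gamma^{-1}x)$. For $y\in\C^m$, set
\[
w_y(x)=\sum_\gamma f(\gamma^{-1}x)\rho(\gamma)Vy,\qquad h_y=\re\langle w_y,\psi\rangle,\qquad v_y=w_y-h_y\psi .
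\]
If $|y|=1$, then $|w_y|^2=(1+O(\epsilon))a$ and $|dw_y|^2=(1+O(\epsilon))b$ by \eqref{wander}.

In the sums below, $y$ runs over a real orthonormal basis of $\C^m$. At each point, $h_y$ and the two components of $dh_y$ are real linear forms in $y$. Their sums of squares are their squared norms. Hence $\sum h_y^2\le Ca$ and
\[
\sum|d(h_y\psi)|^2=\sum\big(|dh_y|^2+h_y^2|d\psi|^2\big)\le C\big(b+a|d\psi|^2\big).
\]
We have $|v_y|^2=|w_y|^2-h_y^2$ and $|dv_y|^2\le(1+\sqrt\epsilon)|dw_y|^2+(1+\epsilon^{-1/2})|d(h_y\psi)|^2$. Since $1\le\epsilon m$, it follows that
\[
\frac1{2m}\sum Q_\psi(v_y)\le(1+C\sqrt\epsilon)\int_Sb-(1-C\sqrt\epsilon)\int_Sa|d\psi|^2 .
\]
On the other hand, the form $y\mapsto Q_\psi(v_y)$ has at most $\epsilon m$ negative eigenvalues, each at least $-C\int_Sa|d\psi|^2$. So the left side is at least $-C\epsilon\int_Sa|d\psi|^2$. Unfolding the integrals to $\D$ and letting $\epsilon\to0$ proves the lemma.
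\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Logarithmic cutoff functions equal $1$ near a given point and have arbitrarily small Dirichlet integral. By Lemma \ref{stable} and Theorem \ref{basic}(3), the $\psi_j$ therefore have a limit $\psi$ along $\omega$. For all $f$ as above and all $g\in G$, it satisfies
\[
\int_\D f(x)^2|d\psi|^2(gx)\le\int_\D|df|^2 .
\]
Average over $g\in\Gamma\backslash G$. The mean of $|d\psi|^2$ on $S$ is then at most $\int|df|^2/\int f^2$, whose infimum over $f$ is $\frac14$. Thus $\E(\psi)\le\frac\pi4|\chi(S)|$. By (G) and Lemma \ref{ultra}(1), $\mu_0(\rho_\omega)\ge\frac14$. Corollary \ref{rayleigh} shows that $\psi$ has kernel $\phi_{1/4}$. This proves (e), and hence (d).
\end{proof}

\section{Applications}\label{s5}

\subsection{Random representations}

\begin{proof}[Proof of Theorem \ref{app1}]
There are $\delta>0$ and a finite set $\mathcal Q\subset\C[\Gamma]$ such that the conclusion holds for every $\rho$ satisfying $\big|\|\rho(q)\|-\|\lambda_\Gamma(q)\|\big|<\delta$ for all $q\in\mathcal Q$. Otherwise, we could find a strongly convergent sequence, and harmonic maps of index $o(N_j)$, for which the estimate fails. The traces of this sequence converge by (A2), so this would contradict Theorem \ref{index}. By (A6), a random $\rho$ satisfies these finitely many inequalities with probability tending to $1$.
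\end{proof}

\subsection{Hyperbolic limit shapes}

\begin{prop}\label{approx}
For $0<\mu\le\frac14$, there are irreducible representations $\rho_j:\Gamma\to U(N_j)$ whose traces converge and which satisfy $\|\rho_j(q)\|\to\|\pi_\mu(q)\|$ for all $q\in\C[\Gamma]$.
\end{prop}
\begin{proof}
Let $x_1,\dots,x_k$ be free generators of $\Gamma$ if $S$ has a puncture, and standard generators if $S$ is closed. In the closed case, let $\mathcal R:U(N)^k\to SU(N)$ be the product of commutators defining $\Gamma$. Write $\|\cdot\|_2$ for the unnormalized Hilbert--Schmidt norm. Call $U\in U(N)^k$ \emph{$c$-expanding} if
\[
\sum_i\|U_iT-TU_i\|_2\ge c\|T\|_2\quad\text{for all traceless matrices }T.
\]

By (A6) and (A2), there are representations $\tau_j$ such that both $\tau_j$ and its action by conjugation on traceless matrices strongly converge. As $\Gamma$ is not amenable, the tuples $(\tau_j(x_i))_i$ are $c$-expanding for a fixed $c>0$ and all large $j$. By Lemma \ref{ultra}(2), $\tau_\omega=\pi_{1/4}\oplus\tau'$ with $\tau'\prec\lambda_\Gamma$.

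\textbf{A perturbation of finite rank.}
For $\nu\in[\mu,\frac14]$, put $W_i(\nu)=\pi_\nu(x_i)\pi_{1/4}(x_i)^{-1}$. By Lemma \ref{pimu}(1), $W_i(\nu)-1$ is a continuous path of Hilbert--Schmidt operators. Given $\epsilon>0$, compress it to a large finite dimensional subspace $H_0$, add the identity, and take the unitary polar part. This gives continuous paths of unitaries $W_i'(\nu)$, equal to the identity on $H_0^\perp$, with $W_i'(\frac14)=1$ and $\|W_i'(\nu)-W_i(\nu)\|_2\le\epsilon$.

Represent an orthonormal basis of $H_0$ by orthonormal vectors in $\C^{N_j}$. This transports $W_i'(\nu)$ to unitaries $W'_{j,i}(\nu)$ of $\C^{N_j}$. Set $U_{j,i}(\nu)=W'_{j,i}(\nu)\tau_j(x_i)$. The ultraproduct of these matrices is within $\epsilon$ of $\pi_\nu(x_i)\oplus\tau'(x_i)$ in Hilbert--Schmidt norm.

Suppose that $S$ is closed. The matrices $\mathcal R(U_j(\nu))-1$ have bounded rank, so their Hilbert--Schmidt norms converge along $\omega$ to that of their ultraproduct, which is $O(\epsilon)$. The convergence is uniform in $\nu$, by equicontinuity. For most $j$, the function $\tr\log\mathcal R(U_j(\nu))$ is therefore defined and continuous in $\nu$. It takes values in $2\pi i\Z$ and vanishes at $\nu=\frac14$, so it vanishes identically. (This is the winding number obstruction of \cite{Kaz}.)

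Take $\nu=\mu$, let $\epsilon\to0$, and pass to a diagonal subsequence. Since $\|\tau'(q)\|\le\|\pi_\mu(q)\|$, we obtain tuples $U_j$ such that:
\begin{itemize}
\item[(i)] $\|U_{j,i}-\tau_j(x_i)\|_2\le C$;
\item[(ii)] $\|q(U_j)\|\to\|\pi_\mu(q)\|$ for every linear combination $q$ of words in the $x_i^{\pm1}$;
\item[(iii)] if $S$ is closed, $\mathcal R(U_j)=e^{\Theta_j}$ with $\Theta_j\in\mathfrak{su}(N_j)$ and $\|\Theta_j\|_2\to0$.
\end{itemize}

\textbf{The perturbed tuples are uniformly expanding for large $j$.}
Otherwise, along a subsequence, there are traceless $T_j$ with $\|T_j\|_2=1$ and $\|U_{j,i}T_j-T_jU_{j,i}\|_2\to0$. By (i) and the expansion of $\tau_j$, we have $c\le o(1)+2kC\|T_j\|$. An ultraproduct $T$ of the $T_j$ is therefore nonzero, and it is compact because $\|T_j\|_2=1$. It commutes with the ultraproduct of the $U_j$, which by (ii) is a representation of $\Gamma$ weakly contained in $\pi_\mu$.

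An eigenspace of $T^*T$ then gives a nonzero finite dimensional representation weakly contained in $\pi_\mu$. This contradicts Lemma \ref{pimu}(3). Indeed, $\rho'$ has no such subrepresentation by (A4), and $\rho''$ has none because $\Gamma$ is not amenable.

\textbf{Restoring the relation.}
If $S$ has a puncture, let $\rho_j(x_i)=U_{j,i}$. If $S$ is closed, write a tuple as $U=(A_1,B_1,A_2,B_2,\dots)$. Let $C_l$ be the product of the first $l$ commutators $[A_i,B_i]=A_iB_iA_i^{-1}B_i^{-1}$. As in \cite{Gol}, the right-trivialized differential of $\mathcal R$ is
\[
D_U(X,Y)=\sum_l\Ad(C_{l-1})\Big(\big(1-\Ad(A_lB_lA_l^{-1})\big)X_l+\big(\Ad A_l-\Ad[A_l,B_l]\big)Y_l\Big).
\]
Let $T\in\mathfrak{su}(N)$ and $T_l=C_{l-1}^{-1}TC_{l-1}$. The components of $D_U^*T$ have norms $\|WT_l-T_lW\|_2$, where $W=A_lB_lA_l^{-1}$ or $W=[A_l,B_l]A_l^{-1}$. These two words generate the free group on $A_l,B_l$. Induction on $l$ thus gives
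\[
\sum_i\|U_iT-TU_i\|_2\le C\|D_U^*T\|_2,
\]
with $C$ depending only on the genus.

Expansion persists, with half the constant, on a Hilbert--Schmidt ball of fixed radius around $U_j$. On this ball, $D_U$ is therefore onto $\mathfrak{su}(N_j)$, and its right inverse $D_U^*(D_UD_U^*)^{-1}$ is bounded independently of $j$. Use it to lift the path $e^{(1-s)\Theta_j}$, $0\le s\le1$, starting at $U_j$. The lift has speed $O(\|\Theta_j\|_2)$, so for large $j$ it stays in the ball. It ends at a representation $\rho_j$ with $\|\rho_j(x_i)-U_{j,i}\|_2\to0$.

In both cases $\rho_j$ is expanding, hence irreducible. Its norms converge by (ii). By (i), $|\tr\rho_j(\gamma)-\tr\tau_j(\gamma)|\le C_\gamma\sqrt{N_j}$, so its traces converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{app2}]
(1) The bound $c\le\frac18$ is the last assertion of Theorem \ref{main}. Conversely, let $\mu=2c\le\frac14$, and take $\rho_j$ from Proposition \ref{approx}. Then (N) holds and $\rho_\omega\prec\pi_\mu$. By (A1) and Lemma \ref{spectrum}(1), $\mu_0(\rho_\omega)\ge\mu$. Lemma \ref{ultra}(3) gives (G), and Theorem \ref{main} applies.

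(2) Fix a nontrivial character $\zeta$. Choose $\mu<\frac14$ as in Lemma \ref{spectrum}(2), and take $\rho_j$ as above. The representations $\rho_j\otimes\zeta$ are irreducible, and their traces converge. Since $\lambda_\Gamma\otimes\zeta\cong\lambda_\Gamma$, Lemma \ref{pimu}(2) shows that they satisfy (N) with the parameter $\frac14$. Their ultraproducts are weakly contained in $\pi_\mu\otimes\zeta$, so they also satisfy (G) with the parameter $\frac14$, by Lemmas \ref{spectrum}(2) and \ref{ultra}(3). Hence \eqref{song} holds for $\rho_j\otimes\zeta$.

If $\rho_j\otimes\zeta$ strongly converged, so would $\rho_j$. This is impossible, since $\mu_0(\rho_j)\to\mu<\frac14$.
\end{proof}

\subsection{Congruence representations}

\begin{proof}[Proof of Theorem \ref{app3}]
For $\gamma\ne1$ and large $n$, we have $\tr\rho_n(\gamma)=-1$. So the traces converge, and (N) holds with $\mu=\frac14$ by (A2). By Lemma \ref{ultra}, $\limsup\mu_0(\rho_n)\le\frac14$. By Theorem \ref{main}, the shapes converge to $\frac18\ghyp$ if and only if $\liminf\mu_0(\rho_n)\ge\frac14$.

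Since $\rho_n$ is contained in $\rho_{kn}$ for every $k$, this is equivalent to $\mu_0(\rho_n)\ge\frac14$ for all $n$. The $L^2$ space of the surface of level $2n$ is the sum of $L^2(S)$ and the $L^2$ sections of $\rho_n$. The thrice-punctured sphere has no eigenvalue in $(0,\frac14)$ \cite{OR}. So the condition is Selberg's conjecture for even levels, which implies it for all levels.
\end{proof}

\section{Appendix: Results quoted on unitary representations}\label{s6}

\subsection{Weak containment and $C^*$-algebras}\

\textbf{(A1)} Weak containment $\rho\prec\tau$ is equivalent to $\|\rho(q)\|\le\|\tau(q)\|$ for all $q\in\C[\Gamma]$. If $\rho$ is also irreducible, each of its normalized diagonal coefficients is a pointwise limit of normalized diagonal coefficients of $\tau$. Induction to $G$ preserves weak containment. See \cite[F.4.4, F.1.4, F.3.5]{BHV}. The $L^2$ sections of $\rho$ are the rotation invariant vectors of $\mathrm{Ind}_\Gamma^G\rho$, so $\rho\prec\tau$ implies $\mu_0(\rho)\ge\mu_0(\tau)$.

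\textbf{(A2)} The algebra $C_r^*(\Gamma)$ is simple and has a unique tracial state \cite{Pow,dlH}. Hence the bounds $\limsup\|\rho_j(q)\|\le\|\lambda_\Gamma(q)\|$ imply strong convergence, and strong convergence implies that the traces converge. If the traces converge, then $\liminf\|\rho_j(q)\|\ge\|\lambda_\Gamma(q)\|$. This follows from $\|\rho_j(q)\|^{2k}\ge N_j^{-1}\tr\rho_j((q^*q)^k)$ and the faithfulness of the canonical trace.

\textbf{(A3)} A representation of a $C^*$-subalgebra of a $C^*$-algebra $\mathcal A$ is contained in the restriction of a representation of $\mathcal A$ \cite[2.10.2]{Dix}. Every representation of $B(\ell^2)$ is the sum of a multiple of the identity representation and a representation vanishing on compact operators.

\subsection{Representations of $G$}\

\textbf{(A4)} For every $\mu>0$, the restriction of $\pi_\mu$ to the lattice $\Gamma$ is irreducible \cite{CS}.

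\textbf{(A5)} The tensor product of a tempered representation with any unitary representation is tempered. For $0<\kappa,\kappa'<\frac12$, the product $\pi_{\kappa(1-\kappa)}\otimes\pi_{\kappa'(1-\kappa')}$ is tempered if $\kappa+\kappa'\ge\frac12$. Otherwise it is the sum of a tempered representation and $\pi_{(\kappa+\kappa')(1-\kappa-\kappa')}$ \cite{Puk,Rep}. On the rotation invariant vectors of a tempered representation, the Casimir operator is at least $\frac14$.

\subsection{Strongly convergent sequences}\

\textbf{(A6)} Haar random representations of a finitely generated nonabelian free group strongly converge almost surely \cite{CM}. So do their actions by conjugation on traceless matrices \cite{BC}. If $S$ is closed, there are homomorphisms $\varphi_j$ from $\Gamma$ to free groups $F_j$ with $\limsup\|\lambda_{F_j}(\varphi_j(q))\|\le\|\lambda_\Gamma(q)\|$ for all $q\in\C[\Gamma]$ \cite{LM}. Composing $\varphi_j$ with Haar random representations of large dimension gives the sequence $\tau_j$ used in Proposition \ref{approx}.

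\end{document}
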